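# Interpolation and sampling in the Hardy and Bergman spaces associated with a class of generalized analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $C^2$ function on the unit disk is called $\lambda$-analytic if it is annihilated by the complex Dunkl operator $D_{\bar z}f=\partial_{\bar z}f-\lambda(f(z)-f(\bar z))/(z-\bar z)$. We consider the associated Hardy spaces, and the associated Bergman spaces with radial doubling weights. We prove that, for all $\lambda>0$ and $0<p<\infty$, their interpolating sequences, sampling measures and Carleson measures are, after a natural normalization, exactly those of the classical spaces. In particular, Carleson's interpolation theorem (including $p=\infty$) and Seip's density theorems hold for $\lambda$-analytic functions. The same method gives the maximal theorem and the existence of boundary values in $H^p_\lambda$ for every $p>0$, which removes the restriction $p\ge 2\lambda/(2\lambda+1)$ going back to Muckenhoupt and Stein.

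**2020 MS Classification:** 30H10, 30H20, 30E05 (Primary), 30G30, 42B25 (Secondary)

## 1. Introduction

Let $\lambda\ge0$ and $z=x+iy$. The complex Dunkl operator
$$D_{\bar z}f(z)=\partial_{\bar z}f(z)-\lambda\,\frac{f(z)-f(\bar z)}{z-\bar z}$$
deforms the Cauchy–Riemann operator by a reflection term. The $C^2$ solutions of $D_{\bar z}f=0$ in the unit disk $\mathbb D$ are the *$\lambda$-analytic functions*. They come from Dunkl's work on dihedral groups [3], and they include the conjugate systems of Muckenhoupt and Stein [13] for Gegenbauer expansions. For $\lambda=0$ they are the usual analytic functions.

The natural measures are $d\sigma_\lambda=c_\lambda|y|^{2\lambda}dxdy$ on $\mathbb D$ and $dm_\lambda=\tilde c_\lambda|\sin\theta|^{2\lambda}d\theta$ on $\partial\mathbb D$, both of mass one. For $0<p<\infty$ put $M_p(f;r)^p=\int|f(re^{i\theta})|^pdm_\lambda(\theta)$, and let $w:[0,1)\to(0,\infty)$ be integrable. The spaces $H^p_\lambda$ and $A^p_{\lambda,w}$ consist of the $\lambda$-analytic functions for which, respectively,
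$$\|f\|_{H^p_\lambda}=\sup_{r<1}M_p(f;r),\qquad \|f\|_{A^p_{\lambda,w}}=\Big(\int_{\mathbb D}|f|^pw(|z|)\,d\sigma_\lambda\Big)^{1/p}$$
is finite. The bounded $\lambda$-analytic functions form $H^\infty_\lambda$. We always assume that $w$ is *doubling*:
$$\int_r^1w(t)\,dt\le C_w\int_{(1+r)/2}^1w(t)\,dt,\qquad 0\le r<1.\tag{1.1}$$
For $w(r)=(1-r)^{\alpha-1}$ with $\alpha>0$ we write $A^p_{\lambda,\alpha}$.

Two central results of the classical theory are Carleson's description of the interpolating sequences for $H^\infty$ [2], extended to Hardy spaces by Shapiro and Shields [18], and Seip's description of the interpolating and sampling sequences for Bergman spaces [17].

For $\lambda>0$, Li and Liao [10] developed the Hardy spaces. Li and Wei [11, 12] treated projections, duality, bounded operators and multipliers on the Bergman spaces, and a Bloch space was introduced in [20]. The Hardy and Bergman theory in these papers requires
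$$p\ge p_0=\frac{2\lambda}{2\lambda+1},$$
a bound that comes from harmonic majorization, as in [13]. It is also present in the half-plane results of [9]. Dunkl Hardy spaces with smaller $p$ are studied in [6], but they are defined by square functions rather than by integral means. To our knowledge, interpolating and sampling sequences have not been described for any $\lambda>0$ and any $p$.

In this paper we describe them, and we remove the bound $p_0$. The following statements hold for every $\lambda>0$.

- For $0<p\le\infty$, a sequence is interpolating for $H^p_\lambda$ if and only if it satisfies Carleson's condition (Theorem 8.3).
- For $0<p<\infty$, a separated sequence is interpolating for $A^p_{\lambda,\alpha}$ if and only if its upper density is less than $\alpha/p$. It is sampling if and only if its lower density exceeds $\alpha/p$ (Theorem 8.4).
- For $0<p<\infty$, the space $H^p_\lambda$ is characterized by the nontangential maximal function, and its elements have boundary values almost everywhere and in norm (Theorem 7.1).

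All three follow from a transference principle (Theorems 4.1 and 4.2): for a wide class of norms, interpolation and sampling do not depend on $\lambda$. The principle covers all doubling weights, and it needs no symmetry of the sequences or measures involved.

The classical proofs multiply and divide by functions with prescribed zeros. This is impossible here, because $\lambda$-analytic functions do not form an algebra. Their zeros also behave differently. For example,
$$(2\lambda+1)x^2-(y+1)^2+\lambda^2+2ix(y+2\lambda+1)$$
is a $\lambda$-analytic polynomial of degree two with four zeros in $\mathbb C$. The theory of pseudo-holomorphic Hardy spaces (see [1]) does not apply directly either, since the coefficient $\lambda/(z-\bar z)$ is not locally integrable.

We pass to a strip, in which the equation is translation invariant. In a thin layer along the boundary it is a small perturbation of the Cauchy–Riemann equation. The rest of the strip is suppressed by an analytic factor with a large parameter, and is then recovered by unique continuation and polynomial approximation. Such factors are a classical device of Carleman. A reduction to the boundary was used for finite Riemann surfaces by Ortega-Cerdà [14]; there the remaining region is compact, whereas here it is not. We also use maximal functions of the type introduced in [7, 15], and Beurling's weak limits of sets.

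We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and points involved, and $A\asymp B$ if also $B\lesssim A$. The indicator function of a set $E$ is $1_E$.

Sections 2 and 3 contain the strip model and the class of norms. In Section 4 we state the transference theorems and derive them from three lemmas, which are proved in Sections 5 and 6. Section 7 treats the Hardy and Bergman norms for all $p>0$. Section 8 gives the results on Carleson measures, sampling and interpolation.

## 2. The $\lambda$-analytic functions on the disk and on the strip

Dunkl's intertwining operator $V$ is the identity if $\lambda=0$. For $\lambda>0$ it is
$$Vg(z)=\frac{\Gamma(\lambda+1/2)}{\Gamma(\lambda)\Gamma(1/2)}\int_{-1}^1g(x+ity)(1+t)(1-t^2)^{\lambda-1}dt.\tag{2.1}$$
Thus $Vg(z)$ is an average of $g$ over the vertical segment $[\bar z,z]$. On this segment the distances to $1$ and $-1$ are largest at the endpoints, so
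$$\big|V\big((1-z^2)^mg\big)(z)\big|\le|1-z^2|^m\sup_{[\bar z,z]}|g|,\qquad m=0,1,\dots.\tag{2.2}$$

**Proposition 2.1** ([4, 19]). *The operator $V$ is a topological automorphism of $C^\infty(\mathbb C)$, and $D_{\bar z}V=V\partial_{\bar z}$.*

Put $\mathbb D_r=\{|z|<r\}$.

**Proposition 2.2.** *A function $f$ that is $\lambda$-analytic in $\mathbb D_r$ is real analytic, and $\sup_{\mathbb D_{r'}}|\nabla f|\lesssim\sup_{\mathbb D_r}|f|$ for fixed $r'<r$. Every bounded sequence of such functions has a subsequence converging locally uniformly to a $\lambda$-analytic function.*

*Proof.* By dilation we may take $r=1$. Let $\epsilon_n=(n!/(2\lambda+1)_n)^{1/2}\asymp(n+1)^{-\lambda}$. The functions $\phi_n=\epsilon_n^{-1}V(z^n)$ are orthonormal in $L^2(dm_\lambda)$. The $\lambda$-analytic functions are exactly the sums $\sum c_n\phi_n$ with $\limsup|c_n|^{1/n}\le1$ ([10, Theorem 3.7 and (29)]; see also [12, Section 2]).

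Hence $f=Vg$ with $g=\sum c_n\epsilon_n^{-1}z^n$ and $|c_n|\le\sup|f|$. On each smaller disk, $|g|\lesssim\sup|f|$. The assertions now follow from (2.1) and the corresponding properties of analytic functions. ∎

We identify $\mathbb D$ with the strip $\mathbb S=\{\zeta=\xi+i\eta:|\eta|<\pi/2\}$ by $z=\tanh(\zeta/2)$. The letters $z,\zeta$, and likewise $z',\zeta'$, denote corresponding points. One has
$$|1-z^2|=\frac2{\cosh\xi+\cos\eta}\asymp e^{-|\xi|},\qquad 1-|z|^2=|1-z^2|\cos\eta,\qquad 2y=|1-z^2|\sin\eta.\tag{2.3}$$
Write $\bar\partial=\partial_{\bar\zeta}$ and $\check u(\zeta)=u(\bar\zeta)$, and set
$$Qu=\frac{u\cos\eta-\check u}{2i\sin\eta},\qquad L_\lambda=\bar\partial-\lambda Q,\qquad j_\lambda=(1-z^2)^{1/2}|1-z^2|^\lambda .$$

**Proposition 2.3.** *For $f\in C^1(\mathbb D)$ we have $L_\lambda(j_\lambda f)=\frac12(1-\bar z^2)\,j_\lambda D_{\bar z}f$.*

*Proof.* We have $\bar\partial=\frac12(1-\bar z^2)\partial_{\bar z}$, $\bar\partial j_\lambda=-\frac12\lambda\bar zj_\lambda$ and $\check j_\lambda=j_\lambda(1-\bar z^2)/|1-z^2|$. By (2.3),
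$$Q(j_\lambda f)=j_\lambda\frac{(1-|z|^2)f-(1-\bar z^2)\check f}{2(z-\bar z)}=j_\lambda\Big(\frac{1-\bar z^2}2\,\frac{f-\check f}{z-\bar z}-\frac{\bar z}2f\Big).$$
The terms containing $\bar zf$ cancel in $L_\lambda(j_\lambda f)$. ∎

Let $\mathcal O_\lambda$ be the space of $C^2$ solutions of $L_\lambda u=0$ in $\mathbb S$. It consists of the functions $j_\lambda f$ with $f$ $\lambda$-analytic, and *it is invariant under real translations of $\zeta$*. The space $\mathcal O_0$ consists of the analytic functions.

For $0<\delta\le1$ put
$$d(\zeta)=\frac\pi2-|\eta|,\qquad\Omega_\delta=\{\zeta\in\mathbb S:d(\zeta)<\delta\},\qquad\Sigma_\delta=\mathbb S\setminus\Omega_\delta .$$
In the disk, $\Sigma_\delta$ is a lens with vertices $\pm1$. Since $\cos1>1/2$,
$$|Qu|\le|u|+|\check u|\quad\text{in }\Omega_1.\tag{2.4}$$
For $\tau\ge1$ we shall use the analytic function $h_\tau(\zeta)=2e^{-\pi\tau/2}\cos\tau\zeta$. It satisfies
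$$|\check h_\tau|=|h_\tau|\le2e^{-\tau d}\ \text{ in }\mathbb S,\qquad|h_\tau|\ge\tfrac12e^{-\tau d}\ \text{ in }\Omega_1.\tag{2.5}$$

## 3. Preliminaries to the spaces $X_\lambda$

For a positive integer $N$ and an arbitrary function $u$ on $\mathbb S$, define
$$k(\zeta,\zeta')=e^{-|\xi-\xi'|}\Big(1+\frac{|\zeta-\zeta'|}{d(\zeta')}\Big)^{-1},\qquad
\mathcal M_Nu(\zeta)=\sup_{\zeta'\in\mathbb S}k(\zeta,\zeta')^N\max\{|u(\zeta')|,|\check u(\zeta')|\}.$$
We usually write $\mathcal M$ for $\mathcal M_N$. Since $d(\zeta')\le d(\zeta'')+|\zeta'-\zeta''|$, we have $k(\zeta,\zeta')k(\zeta',\zeta'')\le k(\zeta,\zeta'')$. Therefore
$$|u|,|\check u|\le\mathcal Mu=\mathcal M\mathcal Mu,\qquad\mathcal Mu(\zeta')\le k(\zeta,\zeta')^{-N}\mathcal Mu(\zeta).\tag{3.1}$$
The function $\mathcal Mu$ is even in $\eta$. It is either identically infinite, or finite and continuous. A special case of (3.1) is
$$\mathcal Mu(\zeta')\le C_\delta\,e^{2N|\xi-\xi'|}\mathcal Mu(\zeta),\qquad\zeta'\in\Sigma_\delta,\ \zeta\in\mathbb S.\tag{3.2}$$

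Integrating $dz/d\zeta=(1-z^2)/2$ along $[\zeta',\zeta]$ gives $|z-z'|\lesssim|\zeta-\zeta'|e^{|\xi-\xi'|}|1-z'^2|$. Also $1-|z'|\asymp d(\zeta')|1-z'^2|$ by (2.3). Hence
$$1+\frac{|z-z'|}{1-|z'|}\lesssim k(\zeta,\zeta')^{-1}.\tag{3.3}$$

**Definition 3.1.** A functional $u\mapsto\|u\|\in[0,\infty]$, defined on all functions $u:\mathbb D\to\mathbb C\cup\{\infty\}$, is *admissible* if:

(a) it is absolutely homogeneous, and for some $0<s\le1$ the inequality $|u|\le\sum_n|u_n|$ implies $\|u\|^s\le\sum_n\|u_n\|^s$;

(b) $0<\|1_{\{0\}}\|<\infty$;

(c) $\|\mathcal M_Nu\|\lesssim\|u\|$ for some $N$.

We then call $X=\{u:\|u\|<\infty\}$ an admissible space. We denote by $X_\lambda$ the subspace of $\lambda$-analytic functions, and by $X(Z)$ the subspace of functions vanishing outside a set $Z$.

For example, $\sup(1-|z|)^\alpha|u(z)|$ is admissible for $\alpha\ge0$, by (3.3). Section 7 shows that $H^p_\lambda$ and $A^p_{\lambda,w}$ are of the form $X_\lambda$.

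Each of $1_{\{a\}}$ and $1_{\{0\}}$ is dominated by a multiple of the maximal function of the other. So $0<\|1_{\{a\}}\|<\infty$ for every point $a$, and by (a) and (c),
$$\mathcal Mu(a)\,\|1_{\{a\}}\|\lesssim\|u\|.\tag{3.4}$$
By (3.1) and (3.4), convergence in $X$ implies locally uniform convergence. It follows from (a) that $X$ is complete. The subspaces $X(Z)$, $X_\lambda$ and $X\cap\mathcal O_\lambda$ are closed.

If $\gamma$ is real and $N'\ge N+|\gamma|$, then (2.3) gives $|1-z^2|^\gamma\mathcal M_{N'}u\lesssim\mathcal M_N(|1-z^2|^\gamma u)$. Thus $\||1-z^2|^\gamma u\|$ is admissible whenever $\|u\|$ is.

**Lemma 3.2.** *Let $0<\delta\le1$, $\varepsilon>0$ and $u\in\mathcal O_\lambda$. Then*

(i) *$|\nabla u|\le C_\delta\mathcal Mu$ in $\Sigma_\delta$, the gradient being taken in $\zeta$;*

(ii) *$|u|\le C_{\delta,\varepsilon}\,\mathcal M(u1_{\Omega_\delta})+\varepsilon\mathcal Mu$ in $\mathbb S$.*

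*In particular, $\|u\|\le C_\delta\|u1_{\Omega_\delta}\|$ for $u\in X\cap\mathcal O_\lambda$ if $X$ is admissible.*

*Proof.* Part (ii) is trivial in $\Omega_\delta$. By translation it suffices to prove both parts on the compact set $I=\Sigma_\delta\cap\{\xi=0\}$. Choose $E=\mathbb D_r\supset I$ with $r<1$. Then $E$ meets $\Omega_\delta$, and $k$ is bounded below on $E\times E$. So (i) follows from Proposition 2.2, and (ii) follows from the inequality
$$\sup_I|u|\le C_\varepsilon\sup_{E\cap\Omega_\delta}|u|+\varepsilon\sup_E|u|.$$

If this inequality failed for some $\varepsilon$, there would be $u_n\in\mathcal O_\lambda$ with $\sup_E|u_n|=1$, $\sup_I|u_n|\ge\varepsilon$ and $u_n\to0$ in $E\cap\Omega_\delta$. By Proposition 2.2, a subsequence converges locally uniformly in $E$ to a real analytic function. The limit is nonzero and vanishes on an open set, which is impossible.

The last assertion follows by taking norms in (ii) with $\varepsilon$ small. ∎

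A set $Z$ is called *interpolating* for a subspace $\mathcal U\subset X$ if every $c\in X(Z)$ agrees on $Z$ with an element of $\mathcal U$.

**Lemma 3.3.** *Let $\mathcal U\subset X$ be a closed subspace. Suppose that for each $c\in X(Z)$ there is $u\in\mathcal U$ with $\|u\|\le A\|c\|$ and $\|u1_Z-c\|\le\frac12\|c\|$. Then each $c\in X(Z)$ agrees on $Z$ with an element of $\mathcal U$ of norm at most $A(1-2^{-s})^{-1/s}\|c\|$.*

To see this, apply the hypothesis to the successive errors and add the resulting functions.

## 4. Transference of sampling and interpolation

### 4.1. The main theorems and lemmas

Let $X$ be admissible. A *gauge* on $X$ is a nonnegative, absolutely homogeneous functional $q$ on the continuous functions in $X$ such that $q(u)\lesssim\|u\|$, and such that $|u|\le|u_1|+|u_2|$ implies $q(u)\lesssim q(u_1)+q(u_2)$.

**Theorem 4.1.** *Let $\lambda>0$, let $X$ be admissible, and let $q$ be a gauge on $X$. The inequality $\|f\|\lesssim q(f)$ holds for all $f\in X_\lambda$ if and only if it holds for all $f\in X_0$.*

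**Theorem 4.2.** *Let $\lambda>0$ and let $X$ be admissible. A set $Z\subset\mathbb D$ is interpolating for $X_\lambda$ if and only if it is interpolating for $X_0$.*

The proofs rest on three pointwise lemmas. In them $\kappa,\lambda\ge0$ and $N$ are arbitrary, and constants may depend on these numbers. Equations for continuous functions in $\Omega_\delta$ are understood in the sense of distributions.

**Lemma 4.3.** *There are $\delta_0\in(0,1]$ and $C_0$, depending only on $\kappa,\lambda,N$, with the following property. Let $0<\delta\le\delta_0$. Let $h$ be analytic in $\mathbb S$ and zero-free in $\Omega_1$, with $|\check h|=|h|$. Let $F\in C^1(\mathbb S)$ satisfy $\mathcal MF<\infty$, and $|\bar\partial F|\le\kappa(|F|+|\check F|)$ in $\Omega_1$. Then there is $U\in C(\mathbb S)$ such that*
$$L_\lambda(hU)=0\ \text{ in }\Omega_\delta,\qquad|U-F|\le C_0\,\delta^{1/2}\mathcal M(d^{1/2}F)\ \text{ in }\mathbb S.$$

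**Lemma 4.4.** *Let $0<\delta\le1$. Let $u\in C(\mathbb S)$ satisfy $\mathcal Mu<\infty$, and $L_\lambda u=0$ in $\Omega_\delta$. Then there is $g\in\mathcal O_\lambda$ with $|g-u|\le C_\delta\,\mathcal M(u1_{\Sigma_{\delta/2}})$ in $\mathbb S$.*

A subset of $\mathbb S$ is called *$\rho$-discrete* if $|\zeta-\zeta'|\ge\rho$ for any two distinct points of it.

**Lemma 4.5.** *Let $0<\delta\le1$ and $\rho,\varepsilon>0$. Let $Z\subset\Sigma_\delta$ be $\rho$-discrete, and let $c$ vanish outside $Z$, with $\mathcal Mc<\infty$. Then there is $g\in\mathcal O_\lambda$ with*
$$|g|\le C_{\delta,\rho,\varepsilon}\,\mathcal Mc\ \text{ in }\mathbb S,\qquad|g-c|\le\varepsilon\mathcal Mc\ \text{ on }Z.$$

Lemmas 4.3 and 4.4 are proved in Section 5, and Lemma 4.5 in Section 6. The first two have the following consequence.

**Corollary 4.6.** *Let $u\in\mathcal O_\kappa$, $\mathcal Mu<\infty$ and $\tau\ge1$. There is $g\in\mathcal O_\lambda$ such that, with constants independent of $\tau$,*
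$$|g-h_\tau u|\lesssim\mathcal M(d^{1/2}h_\tau u)\lesssim\tau^{-1/2}\mathcal Mu.$$

*Proof.* Put $F=h_\tau u$ and $W=\mathcal M(d^{1/2}F)$. We have $\bar\partial F=\kappa h_\tau Qu$. By (2.4) and (2.5), Lemma 4.3 applies with $h=1$ and $\delta=\delta_0$. It gives $U$ with $|U-F|\lesssim W$.

In $\Sigma_{\delta_0/2}$ we have $|F|\lesssim W$, and hence $|U|\lesssim W$. Lemma 4.4 now gives $g$ with $|g-U|\lesssim\mathcal MW=W$. This proves the first inequality. The second follows from $d^{1/2}e^{-\tau d}\le\tau^{-1/2}$. ∎

### 4.2. Proofs of Theorems 4.1 and 4.2

Let $Y$ be the admissible space with
$$\|u\|_Y=\big\||1-z^2|^{-\lambda-1/2}u\big\|.\tag{4.1}$$
Multiplication by $j_\lambda$ maps $X_\lambda$ isometrically onto $Y\cap\mathcal O_\lambda$. Multiplication by $(1-z^2)^{\lambda+1/2}$ maps $X_0$ isometrically onto $Y\cap\mathcal O_0$. The two multipliers have the same modulus, so they transform gauges and interpolation problems in the same way.

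Renaming $Y$ as $X$, it therefore suffices to transfer each property between $X\cap\mathcal O_\kappa$ and $X\cap\mathcal O_\lambda$, in one direction, for arbitrary $\kappa,\lambda\ge0$.

*Proof of Theorem 4.1.* Suppose that $\|g\|\lesssim q(g)$ on $X\cap\mathcal O_\lambda$, and let $u\in X\cap\mathcal O_\kappa$. Put $F=h_\tau u$ and take $g$ from Corollary 4.6. All constants below are independent of $\tau$. Since $q(g-F)\lesssim\|g-F\|\lesssim\|d^{1/2}F\|$ and $|F|\le2|u|$,
$$\|F\|\lesssim q(g)+\|d^{1/2}F\|\lesssim q(u)+\|d^{1/2}F\|.$$

For $0<\delta\le1$, (2.5) gives $d^{1/2}|F|\le\delta^{1/2}|F|+4e^{-\tau\delta}|u|$. Fix $\delta$, independently of $\tau$, so small that the contribution of the first term can be absorbed. Then
$$\|F\|\lesssim q(u)+e^{-\tau\delta}\|u\|.$$
In $\Omega_{\delta/2}$ we have $|u|\le2e^{\tau\delta/2}|F|$. Lemma 3.2 therefore yields
$$\|u\|\lesssim\|u1_{\Omega_{\delta/2}}\|\lesssim e^{\tau\delta/2}q(u)+e^{-\tau\delta/2}\|u\|.$$
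Since $\|u\|<\infty$, a sufficiently large fixed $\tau$ gives $\|u\|\lesssim q(u)$. ∎

*Proof of Theorem 4.2.* Suppose that $Z$ is interpolating for $X\cap\mathcal O_\kappa$. By the open mapping theorem, each $c\in X(Z)$ agrees on $Z$ with some $u_c\in\mathcal O_\kappa$ satisfying $\|u_c\|\lesssim\|c\|$. Again all constants are independent of $\tau$.

*Step 1: data near the boundary.* The functions $U\in X\cap C(\mathbb S)$ with $L_\lambda(h_\tau U)=0$ in $\Omega_\delta$ form a closed subspace $\mathcal U_{\delta,\tau}$. Lemma 4.3, with $F=u_c$ and $h=h_\tau$, gives $U\in\mathcal U_{\delta,\tau}$ such that
$$\|U-u_c\|\le C\delta^{1/2}\|c\|,$$
where $C$ is independent of $\delta$ and $\tau$. Fix $\delta\le\delta_0$ with $C\delta^{1/2}\le1/2$. By Lemma 3.3, $Z$ is interpolating for $\mathcal U_{\delta,\tau}$, with a bound independent of $\tau$.

Put $Z_1=Z\cap\Omega_{\delta/4}$ and $Z_0=Z\setminus Z_1$. Given $c_1\in X(Z_1)$, choose $U\in\mathcal U_{\delta,\tau}$ equal to $c_1/h_\tau$ on $Z_1$ and to $0$ on $Z_0$. By (2.5) this can be done with $\|U\|\lesssim e^{\tau\delta/4}\|c_1\|$.

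Since $|h_\tau|\le2e^{-\tau\delta/2}$ in $\Sigma_{\delta/2}$, Lemma 4.4 gives $g_1\in\mathcal O_\lambda$ with $\|g_1-h_\tau U\|\lesssim e^{-\tau\delta/2}\|U\|$. As $h_\tau U=c_1$ on $Z$, we obtain
$$\|g_1\|\lesssim e^{\tau\delta/4}\|c_1\|,\qquad\|g_11_Z-c_1\|\lesssim e^{-\tau\delta/4}\|c_1\|.\tag{4.2}$$

*Step 2: $Z_0$ is $\rho$-discrete for some $\rho>0$.* Let $a\in Z_0$, and let $u=u_c$ with $c=1_{\{a\}}$. By (3.4), $\mathcal Mu(a)\lesssim1$. By (3.2) and Lemma 3.2(i), $|\nabla u|\lesssim1$ at the points of the convex set $\Sigma_{\delta/4}$ within distance one of $a$. Since $u(a)=1$ and $u$ vanishes at the other points of $Z_0$, the claim follows.

*Step 3: arbitrary data.* Let $c\in X(Z)$. Apply Lemma 4.5 to $c1_{Z_0}$. We get $g_0\in\mathcal O_\lambda$ with
$$\|g_0\|\le C_\varepsilon\|c\|,\qquad\|(g_0-c)1_{Z_0}\|\le C\varepsilon\|c\|,$$
where $C$ does not depend on $\varepsilon$. Now apply (4.2) to $c_1=(c-g_0)1_{Z_1}$. Then
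$$(g_0+g_1)1_Z-c=(g_0-c)1_{Z_0}+(g_11_Z-c_1)$$
has norm at most $(C'\varepsilon+C'_\varepsilon e^{-\tau\delta/4})\|c\|$. Choose first $\varepsilon$ and then $\tau$ so that this is at most $\frac12\|c\|$. For these fixed values $\|g_0+g_1\|\lesssim\|c\|$, and Lemma 3.3 finishes the proof. ∎

## 5. Estimates of solutions of the equation $L_\lambda v=G$

*Proof of Lemma 4.3.* For $\zeta'\in\Omega_\delta$ let $\zeta^*$ be the mirror image of $\zeta'$ in the nearer boundary line of $\mathbb S$. We use the weighted Cauchy kernel
$$K(\zeta,\zeta')=\frac{e^{-(\zeta-\zeta')^2}}{\pi(\zeta-\zeta')}\Big(\frac{\zeta'-\zeta^*}{\zeta-\zeta^*}\Big)^{N+2},\qquad TG(\zeta)=\int_{\Omega_\delta}K(\zeta,\zeta')G(\zeta')\,d\xi'd\eta'.$$
Write $t=|\zeta-\zeta'|$ and $k=k(\zeta,\zeta')$. We have
$$|\zeta'-\zeta^*|=2d(\zeta'),\qquad|\zeta-\zeta^*|\ge\max\{d(\zeta'),t\},\qquad|e^{-(\zeta-\zeta')^2}|\le e^{\pi^2-(\xi-\xi')^2}.$$
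Hence $|K|\lesssim k^{N+2}/t$. Moreover, $k\le(d(\zeta')/t)^{1/2}$ and $k\le(1+t/\delta)^{-1}$. Extending $G$ by zero outside $\Omega_\delta$, we get
$$\int_{\Omega_\delta}|KG|\,d\xi'd\eta'\le C\mathcal M(d^{1/2}G)(\zeta)\int_0^\infty\frac{t^{-1/2}\,dt}{1+t/\delta}\le C_1\delta^{1/2}\mathcal M(d^{1/2}G)(\zeta),\tag{5.1}$$
where $C_1$ depends only on $N$.

Suppose that $G$ is measurable and the right side of (5.1) is finite. Then $G$ is locally bounded in $\mathbb S$. On any disk $E\Subset\mathbb S$, the function $TG$ differs from the Cauchy transform of $G1_E$ by an analytic function. So $TG$ is continuous in $\mathbb S$, and $\bar\partial TG=G$.

In $\Omega_\delta$ put $Bv=\lambda h^{-1}Q(hv)$ and $G=\bar\partial F-BF$. By (2.4) and the assumptions,
$$|Bv|\le\lambda(|v|+|\check v|),\qquad|G|\le(\kappa+\lambda)(|F|+|\check F|).$$
Let $W=\mathcal M(d^{1/2}F)$. By (5.1) and (3.1),
$$|TG|\le2(\kappa+\lambda)C_1\delta^{1/2}W,\qquad|TBv|\le2\lambda C_1\delta^{1/2}W\quad\text{whenever }|v|\le W.$$

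Choose $\delta_0\le1$ with $2\lambda C_1\delta_0^{1/2}\le1/2$. Then $v=\sum_{n\ge0}(TB)^nTG$ converges locally uniformly, and
$$|v|\le4(\kappa+\lambda)C_1\delta^{1/2}W\ \text{ in }\mathbb S,\qquad\bar\partial v=G+Bv\ \text{ in }\Omega_\delta.$$
The function $U=F-v$ satisfies $\bar\partial U=BU$ in $\Omega_\delta$, which means that $L_\lambda(hU)=0$ there. ∎

For Lemma 4.4 we need solutions with arbitrarily fast exponential decay.

**Lemma 5.1.** *Let $E\subset\mathbb S$ be compact and let $m$ be a positive integer. There are $l$ and $C$ such that, for every smooth $G$ supported in $E$, the equation $L_\lambda v=G$ has a solution $v\in C^\infty(\mathbb S)$ with $|v|\le C\|G\|_{C^l}\,e^{-m|\xi|}$.*

*Proof.* Regard $G_1=2G/((1-\bar z^2)j_\lambda)$ as a function of $z$, extended by zero to $\mathbb C$. It vanishes for $|x|>x_0$, where $x_0<1$ depends on $E$. The same is true of $H=V^{-1}G_1$, because $V$ is injective and commutes with multiplication by smooth functions of $x$.

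Fix $\vartheta\in C_c^\infty(\mathbb C)$ equal to one on $\mathbb D$, and put $\Phi=(\pi z)^{-1}*(\vartheta H)$. This function is smooth, satisfies $\partial_{\bar z}\Phi=\vartheta H$, and is analytic for $|x|>x_0$. The continuity of $V^{-1}$ gives, for some $l$,
$$\sup|\Phi|\lesssim\sup|\vartheta H|\lesssim\|G\|_{C^l}.$$

Let $P$ be the polynomial in $z$ of degree less than $2m$ such that $\Phi-P$ vanishes to order $m$ at $1$ and at $-1$. Cauchy's estimates give $|\Phi-P|\lesssim\|G\|_{C^l}|1-z^2|^m$ in $\mathbb D$.

Put $v=j_\lambda V(\Phi-P)$. In $\mathbb D$ we have $D_{\bar z}V(\Phi-P)=V(\vartheta H)=G_1$, so $L_\lambda v=G$ by Proposition 2.3. The estimate follows from (2.2) and (2.3). ∎

*Proof of Lemma 4.4.* The coefficients of $Q$ are smooth in $\Omega_\delta$. Hence $Q$ preserves the local Sobolev classes on open subsets of $\Omega_\delta$ that are symmetric in the real axis. Apply the interior estimate for $\bar\partial$ repeatedly to $\bar\partial u=\lambda Qu$. It shows that $u$ is smooth in $\Omega_\delta$, and that its derivatives on a compact set are controlled by its supremum on a symmetric neighbourhood.

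Choose a smooth even function $\chi(\eta)$, with $0\le\chi\le1$, equal to one in $\Omega_{2\delta/3}$ and to zero in $\Sigma_{3\delta/4}$. Then $\chi u$ is smooth and $L_\lambda(\chi u)=u\bar\partial\chi$. Choose $\psi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\psi(\xi-n)=1$, and put $G_n=\psi(\xi-n)u\bar\partial\chi$. By translation invariance, for each $l$ and uniformly in $n$,
$$\|G_n\|_{C^l}\lesssim b_n:=\sup\{|u(\zeta)|:|\xi-n|<2,\ \delta/2<d(\zeta)<\delta\}.$$

Let $W=\mathcal M(u1_{\Sigma_{\delta/2}})$. By (3.2), $b_n\lesssim e^{2N|\xi-n|}W(\zeta)$ for all $\zeta\in\mathbb S$. Translates of Lemma 5.1, with $m=2N+1$, give smooth functions $v_n$ such that
$$L_\lambda v_n=G_n,\qquad|v_n|\lesssim e^{-|\xi-n|}W.$$
Therefore $g=\chi u-\sum_nv_n$ converges locally uniformly, and $|g-u|\lesssim W$. On each $\mathbb D_r$ with $r<1$, the functions $\chi u-\sum_{|n|\le n_0}v_n$ are annihilated by $L_\lambda$ when $n_0$ is large. So $g\in\mathcal O_\lambda$ by Proposition 2.2. ∎

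## 6. Approximate interpolation in the lens $\Sigma_\delta$

**Lemma 6.1.** *Let $0<\delta\le1$, let $\rho,\varepsilon>0$, and let $m$ be a positive integer. There is $C$ such that, for every $\rho$-discrete $Z\subset\Sigma_\delta$ and every $a\in Z$, some $g_a\in\mathcal O_\lambda$ satisfies*
$$|g_a|\le Ce^{-m|\xi-\operatorname{Re}a|}\ \text{ in }\mathbb S,\qquad|g_a-1_{\{a\}}|\le\varepsilon e^{-m|\xi-\operatorname{Re}a|}\ \text{ on }Z.$$

*Proof.* By translation we may assume that $\operatorname{Re}a=0$. We first allow $C$ to depend on $Z$ and $a$.

In the disk, $Z$ can accumulate only at $\pm1$, and $a$ lies on the imaginary axis. The set
$$E=\{1,-1\}\cup\bigcup_{z\in Z}[\bar z,z]$$
is compact and has empty interior. Its complement is connected, since each point outside $E$ lies on a vertical ray missing $E$. By Lavrentiev's theorem, the polynomials in $z$ are dense in $C(E)$. The segment $E_0=E\cap i\mathbb R$ has positive distance from the rest of $E$.

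The finitely many functionals $\psi\mapsto V\psi(iy)$, $iy\in Z$, are linearly independent on $C(E_0)$. This is clear if $\lambda=0$. If $\lambda>0$ and $y\ne0$, the functional integrates $\psi(it)$ against a positive multiple of $(1+t/y)(y^2-t^2)^{\lambda-1}$ over $|t|<|y|$. For $y=0$ it is evaluation at $0$. In a nontrivial linear relation, the largest $|y|$ that occurs is therefore a number $y_0>0$. For $t$ just below $y_0$, a nontrivial combination of $1+t/y_0$ and $1-t/y_0$ would vanish, which is impossible.

Hence there is $\psi\in C(E)$, vanishing outside $E_0$, with $j_\lambda V\psi=1_{\{a\}}$ on $Z$. Approximate $\psi/(1-z^2)^m$, which is taken to be zero at $\pm1$, uniformly on $E$ by a polynomial $P$. By (2.2) and (2.3), $g_a=j_\lambda V((1-z^2)^mP)$ has the required properties if the approximation is close enough.

Now suppose that no uniform constant exists. Then there are pairs $(Z_n,a_n)$, with $\operatorname{Re}a_n=0$, for which the infimum of the possible constants tends to infinity. After passing to a subsequence, $a_n\to a$ and $Z_n$ converges weakly to a $\rho$-discrete set $Z\subset\Sigma_\delta$ containing $a$. In particular, every finite limit of points taken from a subsequence of the $Z_n$ belongs to $Z$. By the first part, there is $g\in\mathcal O_\lambda$ with
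$$|g|\le C'e^{-(m+1)|\xi|}\ \text{ in }\mathbb S,\qquad|g-1_{\{a\}}|\le\tfrac\varepsilon2e^{-m|\xi|}\ \text{ on }Z.\tag{6.1}$$

For large $n$, this $g$ cannot serve for $(Z_n,a_n)$. So there are $b_n\in Z_n$ with
$$|g(b_n)-1_{\{a_n\}}(b_n)|>\varepsilon e^{-m|\operatorname{Re}b_n|}.$$
The first inequality in (6.1) shows that the $b_n$ are bounded, so we may assume that $b_n\to b\in Z$. By discreteness, $b_n=a_n$ for large $n$ if $b=a$, and $b_n\ne a_n$ for large $n$ otherwise. Passing to the limit contradicts the second inequality in (6.1). ∎

*Proof of Lemma 4.5.* Take $m=2N+1$ and $\varepsilon'$ in Lemma 6.1, and put $g=\sum_{a\in Z}c(a)g_a$. By (3.2) and discreteness,
$$\sum_{a\in Z}|c(a)|e^{-m|\xi-\operatorname{Re}a|}\le C_\delta\,\mathcal Mc(\zeta)\sum_{a\in Z}e^{-|\xi-\operatorname{Re}a|}\le C_{\delta,\rho}\,\mathcal Mc(\zeta).$$
The series for $g$ converges locally uniformly, so $g\in\mathcal O_\lambda$. Both estimates follow on choosing $\varepsilon'=\varepsilon/C_{\delta,\rho}$. ∎

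The next lemma will be needed for Carleson measures.

**Lemma 6.2.** *For each $\varepsilon>0$ there are $n$ and $C$ with the following property. If $u\in\mathcal O_0$ and $\mathcal Mu<\infty$, there are $g_0,\dots,g_n\in\mathcal O_\lambda$ such that*
$$|g_i|\le C\mathcal Mu,\qquad|u|\le\sum_{i=0}^n|g_i|+\varepsilon\mathcal Mu.$$

*Proof.* By (2.5), $|h_\tau|\ge1/6$ in $\Omega_{1/\tau}$. Take $g$ from Corollary 4.6, with $\tau$ large and fixed, and put $g_0=6g$ and $\delta=1/\tau$. Then $|g_0|\lesssim\mathcal Mu$ in $\mathbb S$, and $|u|\le|g_0|+\varepsilon\mathcal Mu$ in $\Omega_\delta$.

For $a\in\Sigma_\delta$, apply Lemma 4.5 to $Z=a+\mathbb Z$ and $c=u1_Z$. It gives $g^a\in\mathcal O_\lambda$ with $|g^a-u|\le\frac\varepsilon4\mathcal Mu$ on $Z$ and $|g^a|\le C\mathcal Mu$, where $C$ is independent of $a$ and $u$. By Lemma 3.2(i), $|\nabla(g^a-u)|\le C'\mathcal Mu$ in $\Sigma_\delta$.

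Choose $r>0$ with $4C'r\le\varepsilon$ and $e^{Nr}(1+r/\delta)^N\le2$. By (3.1), the values of $\mathcal Mu$ at points of $\Sigma_\delta$ at distance at most $r$ differ by a factor at most two. Hence $|g^a-u|\le\varepsilon\mathcal Mu$ at all points of $\Sigma_\delta$ within distance $r$ of $a+\mathbb Z$. Finitely many such sets cover $\Sigma_\delta$, and the corresponding $g^a$ serve as $g_1,\dots,g_n$. ∎

## 7. On the $\lambda$-Hardy and $\lambda$-Bergman spaces for all $p>0$

Let $0<p<\infty$. Let $\omega$ be the measure $d\theta$ on $\partial\mathbb D$ (the Hardy case) or $w(r)\,dr\,d\theta$ on $\mathbb D$ (the Bergman case). For $a\in\overline{\mathbb D}$ define
$$\mathcal P_Nu(a)=\sup_{z\in\mathbb D}|u(z)|\Big(1+\frac{|a-z|}{1-|z|}\Big)^{-N},\qquad\|u\|_X=\big\|\mathcal P_N\big(|1-z^2|^{2\lambda/p}u\big)\big\|_{L^p(\omega)}.\tag{7.1}$$
The function $\mathcal P_Nu$ is lower semicontinuous, so $\|u\|_X$ is defined for every $u$.

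This functional is admissible. By Section 3 it suffices to check this without the factor $|1-z^2|^{2\lambda/p}$. Conditions (a) and (b) are clear, with $s=\min\{p,1\}$. As in (3.1), $\mathcal P_N\mathcal P_Nu\le\mathcal P_Nu$. By (3.3), $\mathcal M_Nu\lesssim\mathcal P_Nu+\mathcal P_N\check u$. Since $\omega$ is invariant under conjugation, (c) follows.

Let $u^*(\theta)$ be the supremum of $|u|$ over the Stolz angle $\{z\in\mathbb D:|z-e^{i\theta}|\le A(1-|z|)\}$, where $A>1$ is fixed.

**Theorem 7.1.** *Let $\lambda\ge0$, $0<p<\infty$ and $N\ge2/p$, and let $X$ be given by (7.1) in the Hardy case. For every $\lambda$-analytic $f$,*
$$\|f\|_{H^p_\lambda}\asymp\|f^*\|_{L^p(dm_\lambda)}\asymp\|f\|_X.$$
*If $f\in H^p_\lambda$, then $f$ has nontangential limits $f(e^{i\theta})$ almost everywhere, and*
$$\lim_{r\to1-}\int_{-\pi}^\pi|f(re^{i\theta})-f(e^{i\theta})|^pdm_\lambda=0,\qquad\|f\|^p_{H^p_\lambda}\asymp\int_{-\pi}^\pi|f(e^{i\theta})|^pdm_\lambda.$$

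*Proof.* In the Stolz angle at $e^{i\theta}$ we have $2|\sin\theta|=|1-e^{2i\theta}|\le(1+2A)|1-z^2|$. Hence, for continuous $u$,
$$\sup_{r<1}M_p(u;r)\le\|u^*\|_{L^p(dm_\lambda)}\lesssim\|u\|_X.$$
In particular, $q(u)=\|\limsup_{r\to1}|u(re^{i\theta})|\|_{L^p(dm_\lambda)}$ is a gauge on $X$.

Let $g$ belong to the classical space $H^p$. Then $|g|^{p/2}$ is majorized by the Poisson integral of its boundary values. At $z$, this integral is at most a constant times $1+|e^{i\theta}-z|/(1-|z|)$ times the Hardy–Littlewood maximal function of $|g|^{p/2}$ at $e^{i\theta}$. The maximal theorem in $L^2$ gives
$$\|\mathcal P_Ng\|_{L^p(d\theta)}\lesssim\|g\|_{L^p(d\theta)}.$$
If $f\in X_0$, then $g=(1-z^2)^{2\lambda/p}f$ belongs to $H^p$, and the last inequality says that $\|f\|_X\lesssim q(f)$. By Theorem 4.1,
$$\|f\|_X\lesssim q(f),\qquad f\in X_\lambda.\tag{7.2}$$

For any $\lambda$-analytic $f$ and $r<1$, the function $f_r(z)=f(rz)$ is bounded and $\lambda$-analytic, so it belongs to $X_\lambda$. Thus $\|f_r\|_X\lesssim M_p(f;r)$. Fatou's lemma gives $\|f\|_X\lesssim\|f\|_{H^p_\lambda}$, and the first assertion is proved.

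Now let $f\in H^p_\lambda$ and $u=j_\lambda f$. Let $Y$ be the space (4.1), and let $\mathcal M$ be a maximal operator bounded on $Y$. Corollary 4.6, used from $\mathcal O_\lambda$ to $\mathcal O_0$, gives analytic functions $g_\tau\in Y$ with
$$|g_\tau-h_\tau u|\lesssim\tau^{-1/2}\mathcal Mu,\qquad\tau=1,2,\dots.$$
Each $g_\tau$ is an $H^p$ function times a power of $1-z^2$, and $\mathcal Mu\in Y$. So at almost every $e^{i\theta}\ne\pm1$, all the $g_\tau$ have nontangential limits and $\mathcal Mu$ is bounded in each Stolz angle.

At such a point $h_\tau$ has a limit of modulus at least $1/2$. The cluster set of $u$ in a Stolz angle therefore has diameter $O(\tau^{-1/2})$ for every $\tau$. Hence $u$, and with it $f$, has a nontangential limit. The remaining assertions follow from dominated convergence and (7.2). ∎

**Theorem 7.2.** *Let $\lambda\ge0$ and $0<p<\infty$, let $w$ satisfy (1.1), and let $X$ be given by (7.1) in the Bergman case. If $N$ is large enough, depending on $p$ and $w$, then $\|f\|_{A^p_{\lambda,w}}\asymp\|f\|_X$ for every $\lambda$-analytic $f$.*

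*Proof.* Since $2|y|\le|1-z^2|$, we have $\|f\|_{A^p_{\lambda,w}}\lesssim\|f\|_X$. For the converse write $N=N_0+N_1$ with $N_0\ge2/p$. Fix $a=re^{i\theta}$ and put $r_n=1-2^{-n-1}(1-r)$.

Given $z\in\mathbb D$, let $n\ge0$ be the least integer with $1-|z|\ge2^{-n}(1-r)$, and let $z'=z/r_n$. Then $|z-z'|\le(1-|z|)/2$. So $1-|z'|\asymp1-|z|$ and $|1-z'^2|\asymp|1-z^2|$.

Put $R=1+|a-z|/(1-|z|)$. From $1-r\le R(1-|z|)$ we obtain
$$R\ge2^{n-1},\qquad1+\frac{|e^{i\theta}-z'|}{1-|z'|}\lesssim R.$$
Consequently
$$\mathcal P_N\big(|1-z^2|^{2\lambda/p}f\big)(a)^p\lesssim\sum_{n\ge0}2^{-nN_1p}\,\mathcal P_{N_0}\big(|1-z^2|^{2\lambda/p}f_{r_n}\big)(e^{i\theta})^p.$$

Let $\Lambda(r)=\|f_r\|^p_{H^p_\lambda}$. This function is nondecreasing. By Theorem 7.1, $\Lambda(r)\lesssim M_p(f;r)^p$ and
$$\|f\|_X^p\lesssim\sum_{n\ge0}2^{-nN_1p}\int_0^1\Lambda(r_n)w(r)\,dr.$$
The last integral is at most $C_w^{n+1}\int_0^1\Lambda w\,dr$. Indeed, for the indicator of an interval $(b,1)$ in place of $\Lambda$ this is (1.1) iterated, and the general case follows by superposition. If $2^{N_1p}>C_w$, we conclude that
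$$\|f\|_X^p\lesssim\int_0^1\Lambda w\,dr\lesssim\int_{1/2}^1\Lambda w\,dr\lesssim\|f\|^p_{A^p_{\lambda,w}}.\qquad∎$$

## 8. Carleson measures, sampling and interpolation

### 8.1. Hardy spaces and general doubling weights

Let $\lambda>0$ and $0<p<\infty$. Let $\mathcal E_\lambda$ denote $H^p_\lambda$, or $A^p_{\lambda,w}$ with $w$ doubling, and let $\mathcal E_0$ be the corresponding classical space. Take $X$ from (7.1) with $N$ large. Theorems 7.1 and 7.2, applied with the parameters $\lambda$ and $0$, give
$$X_\lambda=\mathcal E_\lambda,\qquad X_0=(1-z^2)^{-2\lambda/p}\mathcal E_0,\tag{8.1}$$
with equivalent quasi-norms.

For $0<t\le1$ put $\hat\omega(t)=1$ in the Hardy case and $\hat\omega(t)=\int_{1-t}^1w(r)dr$ in the Bergman case. Let $B(a,r)$ denote a closed Euclidean disk in the $z$-plane.

**Theorem 8.1.** *Let $p\le\ell<\infty$, let $\mu$ be a positive Borel measure on $\mathbb D$, and put $q(u)=\||1-z^2|^{2\lambda/p}u\|_{L^\ell(\mu)}$. The following are equivalent:*

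(i) *$q(f)\le A_1\|f\|_{\mathcal E_\lambda}$ for some $A_1<\infty$ and all $f\in\mathcal E_\lambda$;*

(ii) *$\|g\|_{L^\ell(\mu)}\le A_2\|g\|_{\mathcal E_0}$ for some $A_2<\infty$ and all $g\in\mathcal E_0$;*

(iii) *$\mu(B(a,10t))\le A_3^\ell\,(t\hat\omega(t))^{\ell/p}$ for some $A_3<\infty$ and all $a\in\mathbb D$, where $t=1-|a|$;*

(iv) *$q(u)\le A_4\|u\|_X$ for some $A_4<\infty$ and all Borel functions $u$.*

*Proof.* Let $A_1,\dots,A_4\in[0,\infty]$ be the best constants. The implicit constants below do not depend on $\mu$. By (8.1), $A_1,A_2\lesssim A_4$. The next two estimates are the classical arguments.

*We have $A_3\lesssim A_2$.* Test (ii) with $g=(t/(1-\bar az))^m$. On $B(a,10t)\cap\mathbb D$ we have $|g|\ge12^{-m}$. By (1.1), $\omega\{|1-\bar az|\le2^nt\}\lesssim C^nt\hat\omega(t)$ for $n\ge0$. So $\|g\|^p_{\mathcal E_0}\lesssim t\hat\omega(t)$ if $m$ is large.

*We have $A_4\lesssim A_3$.* Let $v=|1-z^2|^{2\lambda/p}|u|$ and $\beta>0$. By Vitali's lemma there are disjoint disks $B(a_i,2t_i)$, with $t_i=1-|a_i|$ and $v(a_i)>\beta$, such that the disks $B(a_i,10t_i)$ cover $\{v>\beta\}$. We have $\omega(B(a_i,2t_i))\gtrsim t_i\hat\omega(t_i)$, and $\mathcal P_Nv>3^{-N}\beta$ on $B(a_i,2t_i)\cap\overline{\mathbb D}$. Since $\ell\ge p$, this and Chebyshev's inequality give
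$$\mu\{v>\beta\}\lesssim A_3^\ell\,\omega\{\mathcal P_Nv>3^{-N}\beta\}^{\ell/p}\lesssim A_3^\ell\,\beta^{p-\ell}\|u\|_X^{\ell-p}\,\omega\{\mathcal P_Nv>3^{-N}\beta\}.$$
Integration against $\beta^{\ell-1}d\beta$ yields $q(u)\lesssim A_3\|u\|_X$.

*We have $A_2\lesssim A_1$.* If $A_1<\infty$, the function $f=1$ shows that $\mu$ is finite on compact sets. By monotone convergence we may assume that $\mu$ has compact support, so that all four constants are finite.

Let $f\in X_0$. Apply Lemma 6.2 to $u=(1-z^2)^{\lambda+1/2}f$, with $\mathcal M$ bounded on the space (4.1), and divide by $j_\lambda$. We obtain
$$|f|\le\sum_{i=0}^n|f_i|+\varepsilon v,\qquad f_i\in X_\lambda,\quad\|f_i\|_X\le C_\varepsilon\|f\|_X,\quad\|v\|_X\le C\|f\|_X.$$
Here $v=\mathcal Mu/|j_\lambda|$, the number $n$ is independent of $f$, and $C$ is independent of $\varepsilon$. Hence
$$A_2\le C'_\varepsilon A_1+C'\varepsilon A_4\le C'_\varepsilon A_1+C''\varepsilon A_2.$$
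It remains to choose $\varepsilon$ with $C''\varepsilon\le1/2$. ∎

**Remark.** Taking $d\mu=|1-z^2|^{-2\lambda\ell/p}|g|^\ell d\sigma_\lambda$ shows that the sufficient condition of [12, Section 8.2] for boundedness of multiplication by $g$ is also necessary.

**Theorem 8.2.** (i) *For a positive Borel measure $\mu$ on $\mathbb D$, the relation*
$$\int_{\mathbb D}|f|^p|1-z^2|^{2\lambda}d\mu\asymp\|f\|^p_{\mathcal E_\lambda},\qquad f\in\mathcal E_\lambda,$$
*holds if and only if $\int_{\mathbb D}|g|^pd\mu\asymp\|g\|^p_{\mathcal E_0}$ for $g\in\mathcal E_0$.*

(ii) *Let $Z=\{z_j\}$ consist of distinct points of $\mathbb D$, and let $\mu_j>0$. The equality*
$$\big\{(f(z_j)):f\in\mathcal E_\lambda\big\}=\Big\{(c_j):\sum_j|c_j|^p\mu_j|1-z_j^2|^{2\lambda}<\infty\Big\}$$
*holds if and only if it holds with $\lambda$ replaced by $0$.*

*Proof.* Take $q$ as in Theorem 8.1 with $\ell=p$.

(i) Either relation implies Theorem 8.1(iv). So both upper estimates hold, and $q$ is a gauge on $X$. The lower estimates are equivalent by (8.1) and Theorem 4.1.

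(ii) Let $\mu=\sum_j\mu_j\delta_{z_j}$. By the closed graph theorem and Theorem 8.1, either equality implies $q(u)\lesssim\|u\|_X$. Extend sequences by zero outside $Z$. For $\kappa=0$ and $\kappa=\lambda$ we then have
$$\{f1_Z:f\in X_\kappa\}\subset X(Z)\subset\{c:c=c1_Z,\ q(c)<\infty\}.$$
By (8.1), the equality in the theorem for the parameter $\kappa$ says that both inclusions are equalities. For the first inclusion this is independent of $\kappa$, by Theorem 4.2. The second inclusion does not involve $\kappa$. ∎

### 8.2. The theorems of Carleson and Seip for $\lambda$-analytic functions

Put $\varphi_a(z)=(a-z)/(1-\bar az)$, and let $Z=\{z_j\}$ be a sequence of distinct points of $\mathbb D$.

**Theorem 8.3.** *Let $\lambda\ge0$ and $0<p\le\infty$. The image of $H^p_\lambda$ under the map*
$$f\mapsto\Big((1-|z_j|)^{1/p}\,|1-z_j^2|^{2\lambda/p}f(z_j)\Big)_j$$
*equals $\ell^p$ if and only if*
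$$\inf_j\prod_{i\ne j}|\varphi_{z_i}(z_j)|>0.$$

*Proof.* For $\lambda=0$ this is the theorem of Carleson, Shapiro–Shields and Kabaila; see [5, Theorem 9.1]. For $\lambda>0$ and $p<\infty$, apply Theorem 8.2(ii) with $\mu_j=1-|z_j|$. For $p=\infty$, apply Theorem 4.2 to the supremum norm. ∎

The sequence $Z$ is *separated* if $\inf_{i\ne j}|\varphi_{z_i}(z_j)|>0$. Its Seip densities are then
$$D^+(Z)=\limsup_{r\to1-}\sup_{a\in\mathbb D}D(a,r),\qquad D^-(Z)=\liminf_{r\to1-}\inf_{a\in\mathbb D}D(a,r),$$
where
$$D(a,r)=\Big(\log\frac1{1-r}\Big)^{-1}\sum_{1/2<|\varphi_a(z_j)|<r}\log\frac1{|\varphi_a(z_j)|}.$$

**Theorem 8.4.** *Let $\lambda\ge0$, $0<p<\infty$ and $\alpha>0$, and put $\nu_j=(1-|z_j|)^{\alpha+1}|1-z_j^2|^{2\lambda}$.*

(i) *The sequences $(f(z_j))$, $f\in A^p_{\lambda,\alpha}$, are exactly the sequences $(c_j)$ with $\sum_j|c_j|^p\nu_j<\infty$ if and only if $Z$ is separated and $D^+(Z)<\alpha/p$.*

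(ii) *The relation $\sum_j|f(z_j)|^p\nu_j\asymp\|f\|^p_{A^p_{\lambda,\alpha}}$ holds on $A^p_{\lambda,\alpha}$ if and only if $Z$ is a finite union of separated sequences and contains a separated sequence $Z'$ with $D^-(Z')>\alpha/p$.*

*Proof.* For $\lambda=0$ these are Seip's theorems [17], in their form for general $p$ and $\alpha$; see [8, Chapter 5] and [16]. For $\lambda>0$, apply Theorem 8.2 with $\mu_j=(1-|z_j|)^{\alpha+1}$ and $\mu=\sum_j\mu_j\delta_{z_j}$. ∎
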